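\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\E}{{\cal E}}
\newcommand{\Ls}{{\sf L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\zh}{\hat{\bf z}}
\newcommand{\kh}{\hat{\bf k}}
\newcommand{\tv}{\hat{\bf t}}
\newcommand{\ph}{e^{i{\bf k}\cdot{\bf x}}}
\begin{document}

\title{Shape Dependence of the Casimir Force at Arbitrary Corrugation Amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the electromagnetic Casimir interaction of periodic, perfectly
conducting plates without expanding in the height or slope of their profiles.
We prove that a corrugated plate of any shape is attracted to a flat mirror
more strongly than a flat plate at the same mean distance $H$, at all
separations and temperatures. The corresponding inequality for the energy
holds for two lamellar gratings in any alignment, and for two arbitrary,
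non-interlocking plates in their most favorable alignment. For plates without
overhangs we also find the first two large-$H$ corrections to Casimir's law
exactly, in terms of static polarizabilities. For a uniaxial corrugation of
amplitude $a$ and period $\lambda$, the relative correction is
$2\ell/H+18\ell^2/(5H^2)$. The length $\ell$ follows from a conformal map, and
crosses over from the perturbative value $\pi a^2/\lambda$ to $a$.
\end{abstract}

\maketitle

Casimir found in 1948 that the zero point fluctuations of the electromagnetic
field bind two flat, perfect mirrors at distance $H$ with an energy per unit
area \cite{Casimir}
\begin{equation}\label{flat}
\E_0(H)=-\frac{\pi^2}{720}\frac{\hbar c}{H^3}.
\end{equation}
The resulting force has been measured with increasing precision \cite{exp},
and experiments now extend to surfaces patterned with grooves as deep as they
are wide, or deeper \cite{gratings}. Since the interaction is not pairwise
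additive, even the sign of the change produced by such a pattern is not
obvious.

The basic analytical result on this question is due to Emig, Hanke,
Golestanian, and Kardar \cite{EHGK}. They replaced one mirror by the profile
$a\cos(2\pi x/\lambda)$ and computed the energy to second order in $a$. The
relative correction is positive, and changes from $3a^2/H^2$ for
$\lambda\gg H$ to $2\pi a^2/(\lambda H)$ for $\lambda\ll H$. The expansion
requires $a\ll\lambda$, however, so it fails at the short wavelengths where
the new power law is strongest. Later work extended the second order theory to
real metals \cite{rough}, and developed a gradient expansion for large but
gently sloping deformations \cite{DE}. Steep gratings have been treated by
exact numerical schemes \cite{BE,LM}, supplemented by analytical limits for
rectangular profiles \cite{BE,modal}. General theorems give the sign of the
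force between mirror images \cite{KK}, and bound it using the region that a
body may occupy \cite{bounds}. To our knowledge, none of these results shows
that corrugation enhances the attraction at finite amplitude, or gives the
coefficient of the $H^{-4}$ law for a general profile.

Here we establish both, for the full electromagnetic field and for profiles
that may vary in two directions. The first result is an isoperimetric
inequality [Eq.~(\ref{iso})]: opposite a flat mirror, a flat plate is the
least attractive of all plates that enclose the same vacuum volume. We extend
it to two classes of configurations in which both plates are corrugated. The
second result [Eq.~(\ref{large})] gives the $H^{-4}$ and $H^{-5}$ terms of the
energy of two corrugated plates, to all orders in $a/\lambda$. Both follow
from a minimum principle for the reflection operator.

Consider two perfect conductors, periodic in ${\bf x}=(x,y)$ with a common
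lattice, and separated by a horizontal slab of vacuum. Each contains a
half-space and has a Lipschitz boundary, so that edges and overhangs are
allowed. To each plate we attach a horizontal reference plane, on or in front
of its crests, and denote the distance between these planes by $g$. We
describe the lower plate, with reference plane $z=0$; the upper one is treated
by reflection. Let $\Theta({\bf x},z)$ be one in the vacuum and zero in the
conductor, and let $\langle\cdots\rangle$ be the average over a unit cell in
${\bf x}$. The open area fraction and the mean depth are
$f(z)=\langle\Theta\rangle$ and $d=\int_{-\infty}^0f\,dz$. The mean distance
$H=g+d_1+d_2$ is the vacuum volume per unit area.

At imaginary frequency $ic\kappa$, Maxwell's equations read
$\nabla\times{\bf B}=\kappa{\bf E}$ and $\nabla\times{\bf E}=-\kappa{\bf B}$.
Fix a Bloch vector ${\bf k}$. For each reciprocal lattice vector ${\bf G}$ put
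$p=|{\bf k}+{\bf G}|$, $\kh=({\bf k}+{\bf G})/p$, $\tv=\zh\times\kh$, and
$q=\sqrt{\kappa^2+p^2}$. We also write $q$ for the diagonal operator with
these entries. Given two amplitudes $v=(v_1,v_2)$ in each diffraction order,
depending on $z$, define
\begin{equation}\label{fields}
\begin{split}
{\bf B}&=\sum_{\bf G}\frac{e^{i({\bf k}+{\bf G})\cdot{\bf x}}}{\sqrt q}
\Big[\kappa v_1\tv+qv_2\kh-\frac{ip}{q}v_2'\zh\Big],\\
{\bf E}&=\sum_{\bf G}\frac{e^{i({\bf k}+{\bf G})\cdot{\bf x}}}{\sqrt q}
\Big[-v_1'\kh+\frac{\kappa}{q}v_2'\tv+ipv_1\zh\Big].
\end{split}
\end{equation}
The first Maxwell equation holds for any $v(z)$, and the second holds if
$v''=q^2v$. The components ${\bf M}=(B_x,B_y,E_z)$ involve only $v$, while
${\bf N}=(E_x,E_y,B_z)$ involve only $v'$, and
\begin{equation}\label{norms}
\langle|{\bf M}|^2\rangle=v^\dagger qv,\qquad
\langle|{\bf N}|^2\rangle=v'^\dagger q^{-1}v'.
\end{equation}
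If only one order is present, $|{\bf M}|^2$ and $|{\bf N}|^2$ are independent
of ${\bf x}$. For an arbitrary field we use Eq.~(\ref{fields}) to represent
the tangential ${\bf B}$ on a horizontal plane by $v$, and the tangential
${\bf E}$ by $u=q^{-1}v'$. Then
$\langle\zh\cdot({\bf B}\times{\bf E}^*)\rangle=\kappa\,u^\dagger v$.

The response of the plate is contained in the quadratic form
\begin{equation}\label{var}
v^\dagger\Lambda v=\min_{\bf B}\int_{-\infty}^0\!dz\,
\big\langle\Theta\,(|{\bf B}|^2+\kappa^{-2}|\nabla\times{\bf B}|^2)\big\rangle ,
\end{equation}
where ${\bf B}$ has tangential amplitude $v$ at $z=0$. Integration by parts
shows that the minimizer solves Maxwell's equations, that its tangential
${\bf E}$ vanishes on the conductor, and that $u=\Lambda v$ at $z=0$. The
condition on the conductor is a natural boundary condition, so trial fields
need not respect the shape of the plate. The trial amplitude $e^{qz}v$ gives
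$0\le\Lambda\le1$. Above the plate a scattering solution has amplitude
$e^{qz}w+e^{-qz}Rw$, so that $v=(1+R)w$ and $u=(1-R)w$ at $z=0$. The
reflection operator is therefore
\begin{equation}\label{R}
R=\frac{1-\Lambda}{1+\Lambda},\qquad 0\le R\le1 .
\end{equation}
With $U=e^{-qg}$, the scattering formula for the Casimir energy
\cite{scatt,LM} is
\begin{equation}\label{energy}
\E=-\frac{\hbar c}{2\pi}\int_0^\infty\!d\kappa\int_{\rm BZ}\frac{d^2k}{(2\pi)^2}\,W,
\qquad W=-\ln\det(1-R_1UR_2U),
\end{equation}
where BZ is the first Brillouin zone. Flat plates have $R=e^{-2qd}$ and
$W=W_0\equiv-\sum\ln(1-e^{-2qH})$, summed over orders and polarizations. This
reproduces Eq.~(\ref{flat}).

We first bound the specular reflection, using plane waves as trial functions
as Kr\"oger did for Neumann eigenvalues \cite{Kroger}. Let $v$ be a unit
vector in a single diffraction order, with any polarization. Introduce the
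volume coordinate $s(z)=\int_{-\infty}^zf\,dz'$, and choose
$v(z)=v\cosh qs(z)/\cosh qd$. The cell average in Eq.~(\ref{var}) then
replaces $\Theta$ by $f$. Since $ds=f\,dz$ and $f\le1$,
\begin{equation}\label{trial}
v^\dagger\Lambda v\le\frac{q}{\cosh^2qd}\int_0^d ds\,
\big(\cosh^2qs+f^2\sinh^2qs\big)\le\tanh qd .
\end{equation}
Jensen's inequality states that
$v^\dagger\varphi(A)v\ge\varphi(v^\dagger Av)$ for Hermitian $A$ and convex
$\varphi$. The function in Eq.~(\ref{R}) is convex and decreasing, and hence
\begin{equation}\label{spec}
v^\dagger Rv\ge e^{-2qd}.
\end{equation}

Now let plate 2 be flat, and place both reference planes on it, so that
$R_2=U=1$ and $d_1=H$. Then $W=-\tr\ln(1-R_1)$. Increasing the distance by
$\delta$ turns $R_1$ into $e^{-q\delta}R_1e^{-q\delta}$, which gives
$-\partial_HW=2\tr[qR_1/(1-R_1)]$. Both $-\ln(1-r)$ and $r/(1-r)$ are convex
and increasing. Evaluating the traces in the plane wave basis, and applying
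Jensen's inequality and Eq.~(\ref{spec}) to each term, we find $W\ge W_0$ and
$-\partial_HW\ge-\partial_HW_0$. The energy and the attractive pressure thus
obey
\begin{equation}\label{iso}
\E\le\E_0(H),\qquad
\frac{\partial\E}{\partial H}\ge\frac{\pi^2}{240}\frac{\hbar c}{H^4},
\end{equation}
for every shape of plate 1 and every separation. By Eq.~(\ref{trial}), both
inequalities are strict as soon as $0<f<1$ over some interval of heights.

If both plates are corrugated, the energy depends on their lateral
displacement. Note that $W$ is a convex, increasing function of the operator
$R_2$, since it equals $-\tr\ln(1-R_1^{1/2}UR_2UR_1^{1/2})$. Averaging $R_2$
over displacements removes all elements between different orders. By
Eq.~(\ref{spec}), the remaining $2\times2$ blocks are at least $e^{-2qd_2}$.
The average of $W$ is therefore at least its value with plate 2 flattened, and
this in turn is at least $W_0$. Thus $\E\le\E_0(H)$ holds for {\em any} two
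plates on average over their alignment, and in particular in the alignment of
lowest energy.

For lamellar plates the energy inequality holds in {\em every} alignment, even
when the diffracted waves interfere destructively. By lamellar we mean that
$\Theta$ is an arbitrary pattern independent of $z$ for $-D<z<0$, and vanishes
below. This includes trenches, holes, and pillars, and gives $d=fD$. For
$0<\epsilon<1$ define an operator $K$ by
$v^\dagger Kv=\langle[\epsilon+(1-\epsilon)\Theta]\,|{\bf M}|^2\rangle$. Then
$\epsilon q\le K\le q$, and the diagonal elements of $K$ are $f^\epsilon q$,
with $f^\epsilon=\epsilon+(1-\epsilon)f$. Because $q^{-1}\le K^{-1}$, the
integrand in Eq.~(\ref{var}) is at most $v^\dagger Kv+v'^\dagger K^{-1}v'$.
The trial amplitude $\cosh[(z+D)K](\cosh DK)^{-1}v$ then yields the operator
inequalities
\begin{equation}\label{lam}
\Lambda\le\tanh DK,\qquad R\ge e^{-2DK}.
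\end{equation}

To combine two such plates we use complex interpolation, as in the standard
proof of Heinz's inequality \cite{interp}. Let
$\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of
$R_1^{1/2}UR_2^{1/2}$, so that $W=-\sum_j\ln(1-\sigma_j^2)$. Order the plane
waves, counting polarizations, as $q_1\le q_2\le\cdots$. Let $\Delta(\zeta)$
be the leading $m\times m$ minor of
$e^{-\zeta D_1K_1}Ue^{-\zeta D_2K_2}$. It is analytic inside the strip
$0\le{\rm Re}\,\zeta\le1$, and bounded and continuous on its closure. Such a
minor is bounded by the product of the $m$ largest singular values, and the
imaginary part of $\zeta$ only adds unitary factors at the two ends. Hence
$|\Delta|\le\Delta(0)=\prod_{j\le m}e^{-q_jg}$ on ${\rm Re}\,\zeta=0$, while
Eq.~(\ref{lam}) gives $|\Delta|\le\sigma_1\cdots\sigma_m$ on
${\rm Re}\,\zeta=1$. By Hadamard's three lines theorem,
$|\Delta(t)|\le\Delta(0)^{1-t}(\sigma_1\cdots\sigma_m)^t$ for $0<t<1$. On the
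other hand, for small $t$,
\[
\ln|\Delta(t)|=\ln\Delta(0)-t\,(f_1^\epsilon D_1+f_2^\epsilon D_2)
\sum_{j\le m}q_j+o(t).
\]
This expansion is valid although $K$ is unbounded: each basis vector $v$ has
$v^\dagger Kv<\infty$, so that $\|(1-e^{-tDK})v\|^2=o(t)$ by dominated
convergence. Letting $t\to0$ and then $\epsilon\to0$, we obtain
\begin{equation}\label{major}
\sum_{j\le m}\ln\sigma_j\ge-H\sum_{j\le m}q_j\qquad\text{for all } m .
\end{equation}
Inequalities between all partial sums of two decreasing sequences are
preserved when a convex, increasing function is applied to each term
\cite{Bhatia}. The function $-\ln(1-e^{2x})$ gives $W\ge W_0$, and so
$\E\le\E_0(H)$.

We next determine the size of the enhancement at large $H$. From here on the
plates have no overhangs, although vertical walls are allowed, and the
reference planes lie strictly in front of the crests. Expose a single plate to
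static fields that approach a horizontal ${\bf b}$ and a vertical $e\zh$ far
above it. The resulting fields are ${\bf B}_s={\bf b}+\nabla\phi$, tangential
to the plate, and ${\bf E}_s=e\nabla\Phi$, with $\Phi=0$ on the plate. The
potentials are periodic and harmonic, and $\phi$ and $\nabla\Phi-\zh$ decay
exponentially. With ${\bf M}=({\bf b},e)$, define a $3\times3$ tensor with the
dimension of length by
\begin{equation}\label{L}
{\bf M}^\dagger\Ls{\bf M}=\int_{-\infty}^\infty dz\,
\big\langle\Theta\,(|{\bf B}_s-{\bf b}|^2+|{\bf E}_s-e\zh|^2)\big\rangle .
\end{equation}
It is real, symmetric, and nonnegative, and does not mix ${\bf b}$ with $e$.
Its entries are, up to sign conventions, the polarizability densities familiar
from equivalent boundary conditions for rough conductors \cite{HK}. By Green's
theorem the electric entry $\ell$ is the height of the image plane, on which
the linear asymptote of $\Phi$ vanishes, above the mean plane $z=-d$.

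We need the ${\bf G}=0$ block $\rho$ of $R$ at small $q$, with an error
uniform in the direction of $(\kappa,{\bf k})$. This is provided by the
two-sided variational method of Prager and Synge \cite{PS}. For fields
$F=({\bf E},{\bf B})$ let
$(F,\tilde F)=\int dz\,\langle\Theta({\bf E}^*\cdot\tilde{\bf E}
+{\bf B}^*\cdot\tilde{\bf B})\rangle$, with the ${\bf G}=0$ components omitted
for $z>0$. Suppose that $F^m$ satisfies $\nabla\times{\bf B}=\kappa{\bf E}$,
and that $F^e$ satisfies $\nabla\times{\bf E}=-\kappa{\bf B}$ and has no
tangential ${\bf E}$ on the plate. Integration by parts gives
$(F^e,F^m)=u_e^\dagger v_m$, where the amplitudes now refer to ${\bf G}=0$ and
$z=0$. The scattering solution $F$ for incidence in the order ${\bf G}=0$ is
of both types, and has $u=Zv$ with $Z=(1-\rho)/(1+\rho)$. If $F^m$ has the
same $v$ as $F$, then $F^m-F$ is orthogonal to both $F$ and $F^e$. Since
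$\|F\|^2=v^\dagger Zv$, it follows that
\begin{equation}\label{hyper}
0\le\|F^m\|^2-v^\dagger Zv=\|F^m-F\|^2\le\|F^m-F^e\|^2 .
\end{equation}

The trial fields are built from the static ones. Given $v$, take
${\bf b}=q^{-1/2}(\kappa v_1\tv+qv_2\kh)$ and $e=iq^{-1/2}kv_1$, with
$k=|{\bf k}|$. Then $i{\bf k}\times{\bf b}=\kappa e\zh$ and
$|{\bf M}|^2=q|v|^2$. In the absence of overhangs we can introduce the vector
potentials
\[
\bm\alpha=\int_z^\infty\zh\times\nabla\Phi\,dz',\qquad
\bm\beta=-\int_{-\infty}^z\Theta\,\zh\times{\bf B}_s\,dz'-\nabla(\eta\chi).
\]
They satisfy $\nabla\times\bm\alpha=\nabla\Phi-\zh$ in the vacuum and
$\nabla\times\bm\beta=\Theta{\bf B}_s$. The last term is a gauge
transformation. As $z\to\infty$, the ${\bf G}\ne0$ part of the integral term
in $\bm\beta$ approaches a horizontal field without curl, which we write as
$\nabla\chi({\bf x})$. The smooth step $\eta(z)$ vanishes for $z\le0$ and is
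one for large $z$. With this choice $\bm\beta$ vanishes in the conductor, has
no tangential component on its surface, and has finite norm. Now set
\begin{equation}\label{trials}
\begin{aligned}
{\bf B}^m&=\ph({\bf B}_s+i{\bf k}\phi+\kappa e\bm\alpha),&
{\bf E}^m&=\ph({\bf E}_s+ie\,{\bf k}\times\bm\alpha),\\
{\bf B}^e&=\ph({\bf B}_s+i{\bf k}\times\bm\beta),&
{\bf E}^e&=\ph({\bf E}_s+ie{\bf k}\Phi-\kappa\bm\beta).
\end{aligned}
\end{equation}
Differentiation confirms the two curl equations. Moreover, $F^m$ has amplitude
$v$, because $\langle\phi\rangle$ and $\langle\bm\alpha\rangle$ vanish for
$z\ge0$. Both trial fields differ from $\ph F_s$ by $O(q|{\bf M}|)$ in norm,
so the right side of Eq.~(\ref{hyper}) is $O(q^3)|v|^2$.

It remains to expand $\|F^m\|^2$. Green's theorem gives
$\|F_s\|^2={\bf M}^\dagger(d-\Ls){\bf M}$. As $v$ varies, $({\bf b},-ie)$
spans the plane normal to the unit vector ${\bf n}=(-k\tv,\kappa)/q$. Thus
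$\|F_s\|^2=q\,v^\dagger(d-\Ls_{\bf n})v$, where the real symmetric $2\times2$
matrix $\Ls_{\bf n}\le d$ is the restriction of $\Ls$ to this plane. The cross
terms between $F_s$ and the corrections in Eq.~(\ref{trials}) are
$O(q^2)|v|^2$. They vanish for real $v$, since ${\bf b}$ and $\phi$ are then
real, while $e$ is imaginary. Consequently
\begin{equation}\label{Z}
Z=q\,(d-\Ls_{\bf n})+q^2C+O(q^3),\qquad \rho=\exp[-2Z+O(q^3)],
\end{equation}
with a bounded matrix $C$ that is imaginary and antisymmetric.

We insert this into Eq.~(\ref{energy}) and let $g\to\infty$. Dropping the
${\bf G}\neq0$ entries of $U$ changes $R_1^{1/2}UR_2^{1/2}$ by at most
$2\sum_{{\bf G}\ne0}e^{-q_{\bf G}g}$ in trace norm. The operator norm stays
below $e^{-qg}$, where $q$ now refers to ${\bf G}=0$. The change in $W$ is
therefore at most $2/(1-e^{-2qg})$ times this trace norm, and its integral is
exponentially small in $g$. So is the contribution from $q$ above any fixed
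cutoff. For the remaining modes $W=-\tr\ln(1-e^{-2X})$, where
$e^{-2X}=e^{-2qg}\rho_1^{1/2}\rho_2\rho_1^{1/2}$. The symmetric
Baker-Campbell-Hausdorff formula has no term of second order, so
\[
X=X_0+q^2(C_1+C_2)+O(q^3),\qquad X_0=q\,(H-\Ls_{\bf n}),
\]
where from now on $\Ls=\Ls_1+\Ls_2$. Expand $W$ about $X_0$. The term linear
in $C_1+C_2$ is the trace of a symmetric times an antisymmetric matrix, and
vanishes. Since $X,X_0\ge qg$, the remainder is bounded by a constant times
$q^3/(e^{2qg}-1)+q^4/\sinh^2qg$, whose integral is $O(g^{-6})$. The radial
integral of the leading term is the same as for flat plates, and gives
\begin{equation}\label{angular}
\E=-\frac{\pi^2\hbar c}{1440}\int\frac{d^2n}{4\pi}\,
\tr\,(H-\Ls_{\bf n})^{-3}+O(H^{-6}).
\end{equation}
The angular averages of $\tr\Ls_{\bf n}$ and $\tr\Ls_{\bf n}^2$ are
$\frac23\tr\Ls$ and $\frac1{15}[7\tr\Ls^2+(\tr\Ls)^2]$. We arrive at
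\begin{equation}\label{large}
\E=-\frac{\pi^2}{720}\frac{\hbar c}{H^3}\left[1+\frac{\tr\Ls}{H}
+\frac{7\tr\Ls^2+(\tr\Ls)^2}{5H^2}+O(H^{-3})\right].
\end{equation}
This holds for any two fixed profiles without overhangs, however steep, with
an error constant that depends on the profiles. As $\tr\Ls>0$ unless both
plates are flat, every such pair obeys $\E\le\E_0$ at large distance, in any
alignment.

For a uniaxial profile the tensor reduces to a single number. Let
$w(x+iz)$ map the vacuum conformally onto the upper half-plane, with $w'\to1$
at infinity. Then $\Phi={\rm Im}\,w$, and a unit magnetic field across the
grooves has the potential ${\rm Re}\,w$. The two disturbances in
Eq.~(\ref{L}) have the same magnitude $|w'-1|$, whereas a magnetic field along
the grooves is not disturbed at all. The eigenvalues of $\Ls$ are thus
$\ell,\ell,0$, and opposite a flat mirror
\begin{equation}\label{uni}
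\frac{\E}{\E_0}=1+\frac{2\ell}{H}+\frac{18}{5}\frac{\ell^2}{H^2}+O(H^{-3}).
\end{equation}
For the trochoid $x+iz=w+iae^{2\pi iw/\lambda}$ with $2\pi a<\lambda$, the
image plane is $z=0$ and the mean height is $-\pi a^2/\lambda$. Hence
$\ell=\pi a^2/\lambda$ exactly. A shallow trochoid is a sinusoid, and we
recover the term $2\pi a^2/(\lambda H)$ of Ref.~\cite{EHGK}. For a symmetric
sawtooth of amplitude $a$ and slope $\tan\gamma=4a/\lambda$, the map is
$d(x+iz)/dw=[-i\tan(\pi w/\lambda)]^{2\gamma/\pi}$. Integrating upward from a
crest gives
\begin{equation}\label{saw}
\ell=a-\frac{\lambda}{2\pi}\left[\psi\Big(\frac12+\frac\gamma\pi\Big)
-\psi\Big(\frac12\Big)\right],
\end{equation}
where $\psi$ is the digamma function. This length is known from viscous flow
over ribbed walls \cite{riblets}. With Eq.~(\ref{uni}), it gives the Casimir
correction in closed form for all $a/\lambda$.

The limit of steep corrugations is universal. Any uniaxial plate whose crests
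lie a height $a$ above its mean plane is contained in the half-space below the
crests. It also contains a comb of vertical half-planes hanging from them,
which is the case $\gamma\to\pi/2$ of the sawtooth. The maximum principle for
$\Phi$ then gives
\begin{equation}\label{sat}
a-\frac{\ln2}{\pi}\,\lambda\le\ell\le a .
\end{equation}
For $\lambda\ll a$ the leading relative correction therefore saturates at
$2a/H$, for the sinusoid as for any other uniaxial shape.

These results sharpen the earlier picture in several ways. A saturation of
order $a/H$ was anticipated in Ref.~\cite{EHGK}, by arguing that a finely
corrugated plate acts as a flat mirror at distance $H-a$. The same reduced
distance was obtained in Ref.~\cite{BE} by taking $\lambda\to0$ at fixed $H$.
Such a mirror would give $3a/H$. Our limits are taken in the opposite order,
and for no $\lambda>0$ does the leading correction exceed $2a/H$. The reason
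is that the magnetic field along the grooves fills them, however narrow they
are. A displaced effective plane also appears in the perturbation theory of a
scalar field near a rough plate \cite{WS}. For the electromagnetic field,
Eq.~(\ref{large}) shows that the displacement is $\frac13\tr\Ls$, the average
over one electric and two magnetic image planes. At short distances, the
proximity force approximation satisfies Eq.~(\ref{iso}) by convexity. That
does not imply the exact inequality, since the leading gradient correction
weakens the attraction \cite{DE}.

For comparison with experiment, temperature and finite conductivity must be
considered. Our inequalities were proved at each $\kappa$ and ${\bf k}$. They
therefore hold for the free energy at any temperature, relative to flat plates
at that temperature, with the static Matsubara term defined by
$\kappa\to0$. The flat plate may also be a real nonmagnetic material. Its
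Fresnel amplitudes $r$ lie between zero and one in our convention, and the
proof of Eq.~(\ref{iso}) applies to $r^{1/2}R_1r^{1/2}$. The bounds are then
the Lifshitz values for that material facing a flat ideal mirror. Perfect
conductivity of the corrugated plate is essential to the argument, and we make
no claim for features as small as the penetration depth. Equation
(\ref{large}) requires in addition $a,\lambda\ll H\ll\hbar c/k_BT$.

Finally, Eq.~(\ref{large}) predicts an effect that can be separated from the
flat plate background by rotating one of two uniaxial gratings. If their
grooves meet at a fixed angle $\theta$, then
$\tr\Ls_1\Ls_2=\ell_1\ell_2(1+\cos^2\theta)$. The leading orientation
dependent part of the energy is
\begin{equation}\label{torque}
\E_\theta=-\frac{7\pi^2}{1800}\,\frac{\hbar c\,\ell_1\ell_2}{H^5}\cos^2\theta ,
\end{equation}
which favors parallel grooves. For shallow gratings it is of order
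$a_1^2a_2^2$, and so lies beyond the second order theory of the Casimir torque
\cite{torque2}. It gives an exact asymptote for the ideal metal limit of
numerical studies of rotated gratings \cite{torquenum}. One case of the
isoperimetric inequality remains open: we have not shown that $\E\le\E_0$ for
two general profiles at short distance in their least favorable alignment.

\end{document}
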